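\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\agr}{agree}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Res}{Res}

\title{Derandomizing the line-point low-degree test\\ over linear-sized fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
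\maketitle

\begin{abstract}
We study the line-point test for degree $k$ over $\F_q$ when the lines are confined to a few directions and the local agreement $\eps$ is small. Harsha, Kopparty, Kumar, Saptharishi and Sudan recently analyzed this test for bivariate functions and $q\ge k^2/\poly(\eps)$. They also showed that it can fail over smaller fields if the characteristic is small and the slopes lie in a subfield.

We show that this is essentially the only way it fails. For $q\ge k/\poly(\eps)$, any $O(1/\eps)$ directions give a sound test, unless the characteristic is $O(1/\eps^2)$ and, in some coordinates, an $\Omega(\eps)$ fraction of the slopes lie in a proper subfield. Over prime fields the test is sound as soon as $\eps$ is noticeably above $1/r$, where $r$ is the number of directions. This threshold is optimal.

We also extend the test to $m$ variables. Over every field of size at least $k\cdot\poly(m/\eps)$ we give an explicit sound test with $((\log m)/\eps)^{O(\log m)}$ directions. The derandomized high-error test of Moshkovitz and Raz queries planes and has exponentially many directions.

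The main ingredient is a Polishchuk--Spielman lemma for polynomials $Q(X,Y,Z)$ of high $Z$-degree that needs only linearly many lines in each of at most four directions. It is proved by studying the growth of the Taylor coefficients of the algebraic function defined by $Q$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines when the line-point test with few directions is sound, in the high-error regime, over fields whose size is linear in the degree. It then uses the answer to derandomize the test in any number of variables. We begin with the background.

Let $\F$ be a field of size $q$ and characteristic $p$, and let $\calP_{k,m}$ be the set of $m$-variate polynomials over $\F$ of total degree at most $k$. We write $\agr(f,g)$ for the fraction of points where $f=g$, and $\agr(f,\calP_{k,m})$ for its maximum over $g\in\calP_{k,m}$. For $f\colon\F^m\to\F$ and a set or multiset $U$ of directions, the \emph{local agreement} of $f$ is
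\[
\loc_U(f):=\E_\ell\bigl[\agr(f|_\ell,\calP_{k,1})\bigr],
\]
where $\ell$ is a random line with a random direction from $U$. Taking all directions gives the line-point test of Rubinfeld and Sudan~\cite{RuS96}. A high-error analysis shows that local agreement $\eps$, however small, forces agreement $\poly(\eps)$ with a single low-degree polynomial. Arora and Sudan~\cite{AS03} gave one for $q$ polynomially larger than $k$. Raz and Safra~\cite{RaS97} gave one for $q$ linear in $k$, with planes in place of lines. Harsha, Kumar, Saptharishi and Sudan~\cite{HKSS24} handled lines with $q\ge k/\poly(\eps)$, and the right exponent of $\eps$ was found by Dao, Kominers, Thaler and Zheng~\cite{DKTZ26}.

\paragraph{Derandomized low-degree tests.}
The length of a PCP depends on the number of lines in its low-degree test, so one wants $U$ to be small. In the low-error regime this was achieved by Polishchuk and Spielman~\cite{PS94} and by Ben-Sasson, Sudan, Vadhan and Wigderson~\cite{BSVW03}. In the high-error regime, Moshkovitz and Raz~\cite{MR08} derandomized the plane-point test, using directions in $\mathbb H^m$ for a subfield $\mathbb H$.

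The first high-error analysis for lines in few directions is the recent work of Harsha, Kopparty, Kumar, Saptharishi and Sudan~\cite{HKKSS26}, which is our starting point. For $m=2$, $q\ge k^2/\eps^c$ and $|U|\ge1/\eps^c$, they prove that $\loc_U(f)\ge\eps$ implies $\agr(f,\calP_{2k,2})\ge\eps^c$. They also give a counterexample with $q=(k/\eps)^2$, $p\le 1/\eps$ and slopes in $\F_{\sqrt q}$. They leave open both the case of large characteristic and the case $m>2$. This raises the following question.
\begin{quote}
\emph{Which small sets of directions give a sound test over fields of linear size, and do such sets exist for every field and every dimension?}
\end{quote}

\subsection{Our results}

\paragraph{The bivariate test over linear-sized fields.}
The directions in $\F^2$ form the projective line $\PP^1(\F)$. A \emph{subline} is the image of $\PP^1(\mathbb H)$ under an invertible linear map of $\F^2$, where $\mathbb H$ is a proper subfield of $\F$.

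\begin{theorem}[Analysis of the bivariate test]\label{thm:main}
There is a constant $C$ for which the following holds. Let $k,t\ge1$ be integers, let $\delta\in(0,1)$, let $q\ge Ck/\delta^{25}$, and let $U$ be a set of $r$ directions in $\F^2$. Assume one of the following.
\begin{enumerate}[label=(\alph*),nosep]
\item $p\ge Ck/\delta^{25}$ (for instance, $q$ is prime), or $q\ge Ck^2/\delta^{25}$.
\item $t\ge2$ and $p\ge C/\delta^2$.
\item $t\ge3$ and no subline contains more than $t$ directions of $U$.
\end{enumerate}
Then for every $f\colon\F^2\to\F$, with $\gamma:=\loc_U(f)-t/r-\delta$,
\[
\agr\bigl(f,\calP_{(1+1/t)k,\,2}\bigr)\ \ge\ \max\Bigl\{\gamma-\frac1{\sqrt r},\ \frac{\delta^2\gamma}{C}\Bigr\}.
\]
\end{theorem}

We make three comments on this statement.
\begin{itemize}
\item Case (a) with $t=1$ contains the theorem of~\cite{HKKSS26}. Its threshold $1/r$ is optimal, because a random function that is constant along one direction has local agreement at least $1/r$. For large $r$, the global agreement is nearly equal to the local agreement.
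\item The degree $(1+1/t)k$ is optimal when $t$ divides $k$. As noted in~\cite{HKKSS26}, the polynomial $\prod_{i=0}^{t}(Y-a_iX)^{k/t}$ has degree $k$ along $t+1$ directions.
\item Every field has an explicit set of $\lfloor q^{1/6}\rfloor$ directions with no four on a subline (Lemma~\ref{lem:greedy}). So case (c) derandomizes the test over \emph{every} field of linear size.
\end{itemize}

\paragraph{Sublines are the only obstruction.}
The counterexample of~\cite{HKKSS26} extends from $\F_{\sqrt q}$ to all proper subfields.

\begin{theorem}[Every subline is an obstruction]\label{thm:counter}
Suppose that a fraction $\theta>0$ of $U$ lies on a subline and that $k\ge q^{2/3}/p$. Then some $f\colon\F^2\to\F$ has $\loc_U(f)\ge\theta/p$, while $\agr(f,\calP_{k',2})\le(pk'+1)/q$ for all $k'\ge k$.
\end{theorem}

Let $\theta$ be the largest fraction of $U$ on a subline. Since $\min(\theta,p^{-1/2})\le(\theta/p)^{1/3}$, cases (b) and (c) of Theorem~\ref{thm:main} give, for all fields and all $U$,
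\[
\agr(f,\calP_{2k,2})\ \ge\ \loc_U(f)-O\bigl((\theta/p)^{1/3}+r^{-1/2}+(k/q)^{1/25}\bigr).
\]
Theorem~\ref{thm:counter} shows that the first error term is necessary, up to its exponent.

\paragraph{The multivariate test.}

\begin{theorem}[Derandomized test in $m$ variables]\label{thm:multi}
There is a constant $C$ such that for all $m\ge2$, $k\ge1$, $\delta\in(0,1)$ and every field of size $q\ge k(m/\delta)^C$, there are multisets $U_1,U_2$ of directions in $\F^m$ satisfying the following for all $f\colon\F^m\to\F$:
\begin{align*}
|U_1|&\le\bigl(\log(2m)/\delta\bigr)^{O(\log m)}, & \agr(f,\calP_{2mk,\,m})&\ge\loc_{U_1}(f)-\delta,\\
|U_2|&\le(m/\delta)^{O(m)}, & \agr(f,\calP_{(1+\delta)k,\,m})&\ge\loc_{U_2}(f)-\delta.
\end{align*}
The multiset $U_i$ can be listed deterministically in time $\poly(q,|U_i|)$.
\end{theorem}

In comparison with~\cite{MR08}, the test $U_1$ queries lines, needs no subfield, and has quasi-polynomially many directions. For the sharper degree given by $U_2$, exponentially many directions are necessary (Section~\ref{sec:counter}). We do not know whether $|U_1|$ can be reduced to $\poly(m/\delta)$, and we have not tried to optimize the exponents of $\delta$.

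\paragraph{A Polishchuk--Spielman lemma with linearly many lines.}
Let $\K$ be the algebraic closure of $\F$. We say that $Q\in\K[X,Y,Z]$ \emph{has a root} on a line $\ell(T)$ if $Q(\ell(T),g(T))\equiv0$ for some $g\in\K[T]$.

\begin{theorem}[Generalized Polishchuk--Spielman lemma]\label{thm:PS}
There is a constant $C_0$ for which the following holds. Let $d,D\ge1$ be integers. Let $Q\in\K[X,Y,Z]$ be irreducible with $1\le\deg_ZQ\le d$ and $\deg_{X,Y}Q\le D$, and suppose that $Q$ is not a scalar multiple of any $Z-P(X,Y)$. Suppose that $Q$ has a root on at least $N\ge C_0d^{10}D$ lines in each direction of a finite set $U$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $|U|\ge2$, then $p\le d^2D$ and $N\le C_0d^6D^2$.
\item If $|U|\ge3$, then $p\le d$. Moreover, there is a power $h$ of $p$, with $1<h\le8d^2D$, such that all cross-ratios of directions in $U$ lie in $\F_h$.
\end{enumerate}
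\end{theorem}

Thus three directions force a global root when $p>d$, and four suitable directions do so in any characteristic. Neither number can be lowered (Section~\ref{sec:counter}). We also get the following corollary, which is proved in~\cite{HKKSS26} for $q\ge\poly(d)Dk$ and all $p$. It answers their question about large characteristic.

\begin{corollary}\label{cor:PS}
Let $Q\in\F[X,Y,Z]$ have $Z$-degree $d\ge1$ and total degree at most $D$. Suppose that it has a root of degree at most $k$ on every line of $\F^2$ in more than $d$ directions. If $p>d$ and $q\ge2C_0d^{11}D$, then $Q(X,Y,P)\equiv0$ for some $P\in\calP_{2k,2}$.
\end{corollary}

\subsection*{Organization}
Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:small} and~\ref{sec:growth} develop the tools for Theorem~\ref{thm:PS}, which is proved in Section~\ref{sec:PS}. Theorems~\ref{thm:main}, \ref{thm:multi} and~\ref{thm:counter} are proved in Sections~\ref{sec:LDT}, \ref{sec:multi} and~\ref{sec:counter} respectively.

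\subsection*{AI use}
This paper, including its proofs, was produced by an AI system.

\section{Overview of the proofs}\label{sec:overview}

\paragraph{Proof of Theorem~\ref{thm:main}:}
We interpolate a polynomial $Q$ of $Z$-degree $O(1/\delta^2)$ and degree $O(k/\delta^2)$ that has almost all relevant line polynomials as roots. This step is taken from~\cite{HKKSS26}; see also~\cite{DKTZ26}. We then apply Theorem~\ref{thm:PS} to each irreducible factor of $Q$. A factor not of the form $Z-P$ can serve only $t$ directions, and a typical point sees only one factor. So these factors together account for acceptance probability at most $t/r$.

\paragraph{Proof of Theorem~\ref{thm:PS}:}
Treat $d$ as a constant and let $z$ be the algebraic function defined by $Q=0$. The proof in~\cite{HKKSS26} expands a root of $Q$ to order $k$. The coefficients then have degree about $Dk$, which is why it needs a quadratic number of lines. We expand only until the derivatives of $z$ have degree a small multiple of $N$. These derivatives need not vanish on our lines, but they restrict to polynomials of degree at most $D$, which is unexpectedly small. Lemma~\ref{lem:small} deduces that they have degree $O(D)$ on the \emph{generic} line in the same direction.

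The degree of a derivative comes from its poles, which lie on affine curves or at infinity. Any affine curve is visible from one of any three directions, so almost all the growth must be at infinity. This cannot happen if $p>d$.

If $p\le d$, we show that for suitable powers $J$ of $p$, the leading term at infinity of the $J$th derivative in direction $(1,\mu)$ has the form $A+\mu^JB$. Since this term has small degree along that direction, it is close to $(Y-\mu X)^S$ for some $S$. A linear relation among three such powers forces $S$ to be essentially a power of $p$. A fourth direction then gives $\mu^S=\mu^J$, which puts $\mu$ in a subfield.

Several ingredients have classical ancestors. Siegel's lemma and Eisenstein-type bounds on Taylor coefficients are standard in diophantine work on algebraic functions~\cite{DR79,Bom83}. The form $A+\mu^JB$ reflects the additive structure of wild ramification described by Saito~\cite{Sai17}. The last step adapts the Mason--Stothers argument~\cite{Mas84,Sto81}. We prove the versions that we need.

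\paragraph{Proof of Theorem~\ref{thm:multi}:}
We use the consistency graph of Raz and Safra~\cite{RaS97} with a few parallel classes of subspaces, as in~\cite{MR08}. The subspaces are chosen by the Chinese remainder theorem. Their codimension can be a third of the dimension, so $O(\log m)$ steps lead from $\F^m$ down to a plane.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}
Given a direction $a$ in the plane, $(T,V)$ denotes linear coordinates in which the lines of direction $a$ are $V=b$. We write $\deg_a$ for the degree in $T$. Note that $\deg P\le\deg_aP+\deg_{a'}P$ for $a\ne a'$. More generally, the \emph{degree along} a subspace $W$ is the total degree in the coordinates of $W$, with complementary coordinates treated as constants. The $(1,1,k)$-degree gives weights $1,1,k$ to $X,Y,Z$. Logarithms are to base two. We use the Schwartz--Zippel lemma freely.

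\subsection{Preliminaries}

\begin{lemma}[\cite{PS94}]\label{lem:PS}
There is a constant $c$ such that the following holds over any field. Let $A\ne0$ and $B$ be bivariate polynomials of degree at most $D$. If $A|_\ell$ divides $B|_\ell$ for more than $cD$ lines $\ell$ in each of two directions, then $A$ divides $B$.
\end{lemma}

The bivariate case of the next lemma is stated in~\cite{HKKSS26}.

\begin{lemma}\label{lem:degree}
A polynomial of degree at most $k$ along each of $t+1\ge2$ distinct linear hyperplanes has total degree at most $(1+1/t)k$.
\end{lemma}
\begin{proof}
Suppose its degree is $n>k$. Its top homogeneous part is divisible by the $(n-k)$th power of the equation of each hyperplane. Hence $(t+1)(n-k)\le n$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $W_1,\dots,W_r\subset\F^j$ be subspaces of equal dimension, any two of which span $\F^j$. Let $A$ be a set of points of density $\alpha$, and let $B$ be a set of density $\beta$ among the cosets of the $W_i$. Then $\Pr_{x,i}[x\in A,\ x+W_i\in B]\le\alpha\beta+\sqrt{\alpha\beta/r}$.
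\end{lemma}
\begin{proof}
The cosets $x+W_i$ are pairwise independent. So $\Pr_i[x+W_i\in B]$, as a function of $x$, has mean $\beta$ and variance at most $\beta/r$. Now apply Cauchy--Schwarz.
\end{proof}

\subsection{Algebraic functions and Hasse derivatives}\label{sec:setup}
Here and in Section~\ref{sec:growth}, $Q\in\K[X,Y,Z]$ is irreducible, separable in $Z$, and of the form
\begin{equation}\label{eq:monic}
Q=Z^d+c_1Z^{d-1}+\dots+c_d,\qquad d\ge2,\qquad \deg c_i\le iD.
\end{equation}
Every root of such a $Q$ on a line has degree at most $D$. Let $K=\K(X,Y)$ and $L=K(z)$, where $Q(X,Y,z)=0$. The discriminant $\Delta$ of $Q$ is nonzero and has degree at most $d^2D$. We recall two standard facts about the discriminant of a monic polynomial.
\begin{enumerate}[label=(D\arabic*),nosep]
\item $\Delta=AQ+B\,\partial_ZQ$, where $A,B$ have $Z$-degree less than $d$ and their coefficients are integer polynomials in the $c_i$.
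\item If a valuation ring $\calO$ of $K$ contains the $c_i$ and $u\in L$ is integral over $\calO$, then $\Delta u\in\sum_{i<d}\calO z^i$.
\end{enumerate}

By Hensel's lemma, the shift $(X,Y)\mapsto(X+\xi_1,Y+\xi_2)$ extends uniquely to a homomorphism $\tau\colon L\to L[[\xi_1,\xi_2]]$ such that $\tau(u)$ has constant term $u$. The Hasse derivatives are defined by $\tau(u)=\sum_\alpha\partial^{(\alpha)}u\cdot\xi^\alpha$, and they satisfy $\partial^{(\alpha)}\partial^{(\beta)}=\binom{\alpha+\beta}{\alpha}\partial^{(\alpha+\beta)}$. Similarly, the shift $T\mapsto T+\xi$ in direction $a$ gives $\tau_a(u)=\sum_j\partial_a^{(j)}u\cdot\xi^j$. The operator $\partial_a^{(j)}$ is a $\K$-linear combination of the $\partial^{(\alpha)}$ with $|\alpha|=j$. We write $\partial_a$ for $\partial_a^{(1)}$.

\subsection{Poles and heights}
On $K$ we use the functions $\nu_\infty=\deg$, $\nu_a=\deg_a$, and $\nu_\Gamma=-\ord_\Gamma$ for irreducible $\Gamma\in\K[X,Y]$ (taken up to scalars). Each is the negative of a valuation. For any of them and $w\in L$, let $\nu(w)$ be the maximum of $v(w)$ over the extensions $v$ of $\nu$ to $L$, and let $\nu^+=\max(\nu,0)$. Then
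\[
\nu(w+w')\le\max(\nu(w),\nu(w')),\qquad \nu(ww')\le\nu(w)+\nu(w'),\qquad \nu(w^n)=n\nu(w)\quad(n\ge1),
\]
with equality in the middle if $w\in K$. The finite values of $\nu$ lie in $\frac1{d!}\mathbb Z$. The set $\{\nu\le0\}$ is the integral closure in $L$ of the valuation ring of $\nu$ in $K$. By~\eqref{eq:monic} we have $\nu_\Gamma(z)\le0$ and $\nu_\infty(z),\nu_a(z)\le D$.

Let $P_w\in\K[X,Y,W]$ be the characteristic polynomial of $w$ over $K$, scaled to have coprime coefficients in $\K[X,Y]$. It is a power of an irreducible polynomial. Put $H(w)=\deg_{X,Y}P_w$ and $H_a(w)=\deg_aP_w$. Write $P_w=c\prod_i(W-w_i)$. For an extension $v$ of $\nu$ to $\overline K$, Gauss's lemma says that the maximum of $\nu$ on the coefficients of $P_w$ is $\nu(c)+\sum_iv^+(w_i)$. In particular $\nu_\Gamma^+(w)\le\ord_\Gamma c\le d\nu^+_\Gamma(w)$, and therefore
\begin{gather}
H(w)\le d\Bigl(\nu_\infty^+(w)+\sum_\Gamma\nu_\Gamma^+(w)\deg\Gamma\Bigr),\label{eq:H}\\
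\frac{H_a(w)}{d}\ \le\ \nu_a^+(w)+\sum_\Gamma\nu_\Gamma^+(w)\deg_a\Gamma\ \le\ H_a(w).\label{eq:Ha}
\end{gather}

We also use the usual height on $\overline{\K(x)}$. It is zero on constants, and otherwise $\hgt(\gamma)=[E:\K(\gamma)]/[E:\K(x)]$ for any finite extension $E$ of $\K(x)$ containing $\gamma$. It is subadditive under sums and products, is invariant under M\"obius maps, and satisfies $\hgt(\gamma^s)=|s|\hgt(\gamma)$ for rational $s$. If $F(x,\gamma)=0$ with $F$ irreducible, then $\hgt(\gamma)=\deg_xF/\deg_\gamma F$. A quotient of two polynomials of degree at most $n_1$ in $x$ and $n_2$ in $\gamma$ has height at most $n_1+n_2\hgt(\gamma)$.

\section{Small roots on parallel lines}\label{sec:small}

The following lemma needs only linearly many lines, and it is the source of our field size.

\begin{lemma}\label{lem:small}
Let $P\in\K[T,V,W]$ be irreducible with $1\le\deg_WP\le d$ and $\deg_VP\le H$. Suppose that for more than $3dH$ values $b\in\K$ there is $g_b\in\K[T]$ of degree at most $D$ with $P(T,b,g_b)\equiv0$. Then $\deg_TP\le4d^2D$.
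\end{lemma}
\begin{proof}
Suppose $n:=\deg_TP>4d^2D$. We look for a nonzero $A\in\K[T,V]$ with $\deg_TA<n$ and $\deg_VA\le H$ such that
\[
R:=AP\bmod T^n\qquad\text{satisfies}\qquad\deg_TR<n-dD.
\]
This is a homogeneous linear system with $n(H+1)$ unknowns and at most $dD(d+1)(2H+1)<n(H+1)$ equations, so such an $A$ exists.

Since $T\nmid P$ and $T^n\nmid A$, we have $R\ne0$. Since $\deg_TR<n$, the irreducible $P$ does not divide $R$. So $\Res_W(P,R)$ is nonzero, and its $V$-degree is at most $3dH$. For each $b$ in the hypothesis, $R(T,b,g_b)$ is divisible by $T^n$ and has degree less than $n$, so it is zero. The resultant therefore vanishes at $V=b$. This can happen for at most $3dH$ values, a contradiction.
\end{proof}

\section{The growth of Taylor coefficients}\label{sec:growth}

\subsection{Poles along affine curves}
Let $\kappa_\Gamma=\ord_\Gamma\Delta$, and define
\[
s_{\Gamma,a}=\sup\{\nu_\Gamma^+(\partial_au):\nu_\Gamma(u)\le0\},\qquad s_\Gamma=\sup_as_{\Gamma,a},\qquad\sigma=\sum_\Gamma s_\Gamma\deg\Gamma.
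\]
Any two of the derivations $\partial_a$ span the rest. Hence $s_{\Gamma,a}=s_\Gamma$ for all directions $a$ with at most one exception.

\begin{lemma}\label{lem:affine}
For all $\Gamma$ and $a$, and all $n\ge1$,
\begin{enumerate}[label=(\roman*),nosep]
\item $n\,s_{\Gamma,a}\le\kappa_\Gamma+(d-1)\max_{j\le n}\nu_\Gamma^+(\partial_a^{(j)}z)$;
\item $s_\Gamma\le d\kappa_\Gamma$, and so $\sigma\le d^3D$;
\item $\nu_\Gamma(\partial_a^{(n)}u)\le2ns_\Gamma$ whenever $\nu_\Gamma(u)\le0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $M$ be the maximum on the right and let $\nu_\Gamma(u)\le0$. Computing the coefficient of $\xi^n$ in $\tau_a(\Delta)(\tau_a(u)-u)^n$ in two ways gives
\[
\Delta\,(\partial_au)^n=\sum_{i=0}^n\binom ni(-u)^{n-i}\,\partial_a^{(n)}(\Delta u^i).
\]
By (D2), $\Delta u^i$ is a polynomial in $z$ of degree less than $d$ over the local ring of $\Gamma$. This ring is closed under Hasse derivatives, so the right side has $\nu_\Gamma\le(d-1)M$. The left side has $\nu_\Gamma=n\nu_\Gamma(\partial_au)-\kappa_\Gamma$.

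(ii) Implicit differentiation and (D1) give $\nu_\Gamma(\partial_az)\le\kappa_\Gamma$. Apply (i) with $n=1$.

(iii) Fix an extension $v$ of $\nu_\Gamma$ with valuation ring $\calO_v\subset L$, and put $s=s_\Gamma$. The ring $\calO_v$ is a localization of $\{\nu_\Gamma\le0\}$, so by the quotient rule all first derivatives of its elements have $v\le s$. It is also a regular local ring of a surface over the algebraically closed field $\K$, so it is smooth. Hence it has \'etale coordinates $u_1,u_2\in\calO_v$, and the shift $u_i\mapsto u_i+\zeta_i$ extends to a Taylor map $\tau'\colon\calO_v\to\calO_v[[\zeta_1,\zeta_2]]$. Write
\[
\tau'(X,Y)=(X,Y)+\mathsf J\zeta+F(\zeta),
\]
where $F$ has order at least two and coefficients in $\calO_v$. The entries of $\mathsf J^{-1}$ are the first derivatives of $u_1,u_2$ in $X,Y$, so they have $v\le s$.

Let $\zeta(\xi)$ be the solution without constant term of $\zeta=\mathsf J^{-1}(\xi-F(\zeta))$. By induction on $n$, its coefficients of degree $n$ have $v\le(2n-1)s$. Indeed, a product of two or more coefficients of total degree $n$ has $v\le(2n-2)s$. Finally $\tau(u)=\tau'(u)(\zeta(\xi))$ by the uniqueness of $\tau$, which gives the bound.
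\end{proof}

\subsection{Poles at infinity}
For $c\in K$ and $\nu\in\{\nu_\infty,\nu_a\}$ we have
\begin{equation}\label{eq:base}
\nu(\partial_a^{(j)}c)\le\nu(c)-j.
\end{equation}
This is clear for polynomials, and follows for quotients by inverting power series. The next lemma shows that a bound on the first $n$ derivatives of $z$ controls all derivatives.

\begin{lemma}\label{lem:extrapolate}
Let $\nu\in\{\nu_\infty,\nu_a\}$ and $n,M\ge0$, and suppose that $\nu(\partial_a^{(j)}z)\le D+M$ for all $j\le n$. Put $M'=2dM+d^2D$. Then for all $u\in L$ and $j\ge0$,
\[
\nu(\partial_a^{(j)}u)\le\nu(u)+1+M'+\frac{2M'j}{n+1}.
\]
\end{lemma}
\begin{proof}
Call a series in $\xi$ \emph{$b$-bounded} if all its coefficients have $\nu\le b$. The series $\phi=\tau_a(z)/T^D$ is a root of $R(Z)=Z^d+\sum_i\tau_a(c_i)T^{-iD}Z^{d-i}$. By~\eqref{eq:base}, the coefficients of $R$ are $0$-bounded, and the inverse of its discriminant $\Delta_R=\tau_a(\Delta)T^{-d(d-1)D}$ is $d^2D$-bounded.

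Write $\phi=\phi_0+\psi$, where $\phi_0$ consists of the terms of degree at most $n$. Then $\phi_0$ is $M$-bounded and $\xi^{n+1}$ divides $R(\phi_0)$. Take $\Delta_R=AR+BR'$ from (D1). Expand $R(\phi_0+\psi)=0$ in powers of $\psi$ and multiply by $B(\phi_0)/\Delta_R$. The result is an equation
\[
\psi=E_0+E_1\psi+\dots+E_d\psi^d,\qquad E_0=-\frac{(BR)(\phi_0)}{\Delta_R},\quad E_1=\frac{(AR)(\phi_0)}{\Delta_R},
\]
in which every $E_i$ is $M'$-bounded and $\xi^{n+1}$ divides $E_0$ and $E_1$.

We show by induction that the coefficient of $\xi^j$ in $\psi$ has $\nu\le M'(y-1)$, where $y=2j/(n+1)$. We may assume $j>n$. The term $E_0$ contributes at most $M'$. The term $E_1\psi$ contributes at most $M'+M'(y-3)$, and $E_i\psi^i$ with $i\ge2$ contributes at most $M'+M'(y-i)$. These involve only earlier coefficients of $\psi$, and each bound is at most $M'(y-1)$.

So the coefficient of $\xi^j$ in $\phi^i$ has $\nu\le iM+M'y$. Applying (D2) to $z/T^D$ and $u/T^{\lceil\nu(u)\rceil}$ gives $u=\sum_{i<d}b_iz^i$ with $b_i\in K$ and $\nu(b_i)+iD\le\nu(u)+1+d^2D$. The lemma follows from $\tau_a(u)=\sum_i\tau_a(b_i)T^{iD}\phi^i$.
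\end{proof}

Let $\lambda\ge0$ be the least number such that
\[
\nu_\infty(\partial^{(\alpha)}u)\le\nu_\infty(u)+\lambda|\alpha|\qquad\text{for all $u\in L$ and all $\alpha$.}
\]
Lemma~\ref{lem:extrapolate} with $n=M=0$, applied along both axes, shows that $\lambda\le4d^2D$.

\subsection{Large characteristic}

\begin{lemma}\label{lem:tame}
If $p>d$, then $\lambda=0$. If $p>d^2D$, then $s_{\Gamma,a}=s_\Gamma$ whenever $\deg_a\Gamma>0$.
\end{lemma}
\begin{proof}
Let $v$ extend $\nu_\infty$ or $\nu_\Gamma$, and let $\pi=1/X$ or $\pi=\Gamma$ accordingly. An extension of degree less than $p$ is tamely ramified. By the standard description of such extensions, $(L,v)$ embeds in $E(\pi^{1/e})$, where $p\nmid e$ and $E/K$ is a finite separable extension that is unramified at the chosen valuation. The valuation ring $\calO_E$ is \'etale over that of $K$, so it is closed under Hasse derivatives. The valuation ring of $E(\pi^{1/e})$ is $\calO_E[\pi^{1/e}]$.

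At infinity, every $u$ is a sum of terms $bX^c$ with $b\in\calO_E$, $c\in\frac1e\mathbb Z$ and $c\le v(u)$. Since $\tau(X^c)=X^c(1+\xi_1/X)^c$, no Hasse derivative increases $v$. So $\lambda=0$.

For the second statement we may assume $\Gamma\mid\Delta$, so that $\deg\Gamma<p$. Then $\partial_a\Gamma$ is nonzero, and hence a unit at $\Gamma$. For any direction $a'$, the derivation $(\partial_a\Gamma)\partial_{a'}-(\partial_{a'}\Gamma)\partial_a$ preserves $\calO_E$ and kills $\Gamma^{1/e}$. So it preserves $\{\nu_\Gamma\le0\}$, and $s_{\Gamma,a'}\le s_{\Gamma,a}$ follows.
\end{proof}

\subsection{Small characteristic}
When $\lambda>0$, we show that mixed derivatives are negligible at infinitely many orders.

\begin{lemma}\label{lem:additive}
Suppose $\lambda>0$. There is $u\in L$, integral over $\K[X,Y]$, such that for infinitely many powers $J$ of $p$,
\[
S:=\max\bigl(\nu_\infty(\partial^{(J,0)}u),\nu_\infty(\partial^{(0,J)}u)\bigr)=(\lambda+o(1))J,
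\]
and $\nu_\infty(\partial^{(i,J-i)}u)<S$ for $0<i<J$.
\end{lemma}
\begin{proof}
Write $\nu=\nu_\infty$ and $\|\partial\|=\sup_{u\ne0}(\nu(\partial u)-\nu(u))$. These suprema are finite, and they are attained because $\nu$ is discrete. Put
\[
\lambda_j=p^{-j}\max\bigl(\|\partial^{(p^j,0)}\|,\|\partial^{(0,p^j)}\|\bigr).
\]
The identity $\partial^{(p\alpha)}(u^p)=(\partial^{(\alpha)}u)^p$ shows that $\lambda_j$ is nondecreasing. By Lucas's theorem, $\partial^{(\alpha)}$ is a nonzero multiple of a composition of operators $\partial^{(p^i,0)}$ and $\partial^{(0,p^i)}$, following the base-$p$ digits of $\alpha$. Hence
\begin{equation}\label{eq:digits}
\|\partial^{(\alpha)}\|\le\lambda_j|\alpha|\qquad\text{if }\alpha_1,\alpha_2<p^{j+1},
\end{equation}
and so $\lambda_j\to\lambda$.

We claim that $\lambda_j<\lambda$ for all $j$. Otherwise $\lambda$ is rational and, say, $v(\partial^{(p^j,0)}u)=\nu(u)+\lambda p^j$ for some $u\ne0$ and some extension $v$ of $\nu$ to $\overline K$. The series
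\[
\Phi(\zeta)=X^{-\nu(u)}\,\tau(u)(X^{-\lambda}\zeta,0)
\]
then has coefficients with $v\le0$, and its reduction to the residue field is not constant. Let $W^d+\sum_ie_iW^{d-i}$ be the characteristic polynomial of $u$, so that $\nu(e_i)\le i\nu(u)$. Then $\Phi$ is a root of the monic polynomial with coefficients $X^{-i\nu(u)}\tau(e_i)(X^{-\lambda}\zeta,0)$. By~\eqref{eq:base}, the reductions of these coefficients do not depend on $\zeta$. But a power series that is algebraic over its coefficient field is constant. This proves the claim.

It follows that $\lambda_j>\lambda_{j-1}>0$ for infinitely many $j$. Take such a $j$, put $J=p^j$, and let $\partial$ be one of $\partial^{(J,0)},\partial^{(0,J)}$ with $\|\partial\|=\lambda_jJ$. If $u$ attains this supremum, then $S=\nu(u)+\lambda_jJ$, while~\eqref{eq:digits} bounds the mixed derivatives by $\nu(u)+\lambda_{j-1}J<S$. It remains to choose $u$ from a finite set of integral elements that does not depend on $j$.

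The sets $\{\nu\le c\}$, for $c\in[0,1)\cap\frac1{d!}\mathbb Z$, are finitely generated modules over the valuation ring of $\nu$ in $K$. Take generators for all of them, and multiply each by a nonzero polynomial to make it integral over $\K[X,Y]$. Call the results $u_1,u_2,\dots$. Every $u\in L$ can be written as $\sum_ib_iu_i$ with $b_i\in K$ and $\nu(b_iu_i)\le\nu(u)$. The product rule, \eqref{eq:base} and~\eqref{eq:digits} give
\[
\nu\bigl(\partial(b_iu_i)-b_i\partial u_i\bigr)<\nu(u)+\lambda_jJ.
\]
So if $u$ attains $\|\partial\|$, then so does some $u_i$.
\end{proof}

\section{Generalizations of the Polishchuk--Spielman lemma}\label{sec:PS}

We now prove Theorem~\ref{thm:PS}. Assume throughout that $|U|\ge2$ and that $C_0$ is large.

\subsection{Preprocessing}
Write $Q=\hat Q(X,Y,Z^{p^s})$, where $\hat Q$ is irreducible and separable in $Z$. Then $\hat Q$ has a root on every line where $Q$ does.

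Suppose $\deg_Z\hat Q=1$. By Lemma~\ref{lem:PS} and irreducibility, $Q$ is a scalar multiple of $Z^{p^s}-P$ for a polynomial $P$, and $s\ge1$ by hypothesis. For $a\in U$, the polynomial $\partial_aP$ vanishes on $N>D$ lines and so is zero. As $|U|\ge2$, $P$ is a $p$th power, and $Q$ is reducible. This is a contradiction.

We may therefore replace $Q$ by $\hat Q$ and $d$ by $\deg_Z\hat Q\ge2$, since decreasing $d$ only strengthens the theorem. Finally, replace $Q$ by $A^{d-1}Q(X,Y,Z/A)$, where $A$ is its leading coefficient in $Z$. A root $g$ becomes the root $Ag$, and $Q$ now has the form~\eqref{eq:monic}.

\subsection{Derivatives have small degree along each direction}
Set
\[
\Lambda=1+\sigma+\lambda\le4d^3D,\qquad n=\Bigl\lfloor\frac{N}{24d^2\Lambda}\Bigr\rfloor\ge\frac{N}{48d^2\Lambda}.
\]
Fix $a\in U$ and let $w=\sum_{j\le n}\beta_j\partial_a^{(j)}z$ with $\beta_j\in\K$. By~\eqref{eq:H}, Lemma~\ref{lem:affine}(iii) and the definition of $\lambda$,
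\begin{equation}\label{eq:Hw}
H(w)\le d(D+2n\Lambda)<\frac N{6d}.
\end{equation}

There are at least $N/2$ lines $V=b$ on which $Q$ has a root $g_b$ and $\Delta$ does not vanish identically. Each gives a homomorphism $\K[X,Y,z,1/\Delta]\to\K(T)$ with $V\mapsto b$ and $z\mapsto g_b$. By (D1), $(\partial_ZQ)(z)$ is a unit in this ring. So Hensel's lemma shows that the ring contains the coefficients of $\tau_a(z)$, and that $\tau_a(z)$ maps to $g_b(T+\xi)$. Thus $w$ maps to a polynomial of degree at most $D$, which is a root of $P_w(T,b,W)$. Applying Lemma~\ref{lem:small} to the irreducible factor of $P_w$ gives $H_a(w)\le4d^3D$.

Choose the $\beta_j$ so that $\nu(w)=\max_{j\le n}\nu(\partial_a^{(j)}z)$ for $\nu=\nu_a$ and for all $\nu_\Gamma$ with $\Gamma\mid\Delta$. This only requires avoiding finitely many proper subspaces. Other curves $\Gamma$ carry no poles, so~\eqref{eq:Ha} gives
\begin{equation}\label{eq:key}
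\max_{j\le n}\nu_a^+(\partial_a^{(j)}z)+\sum_\Gamma\deg_a\Gamma\cdot\max_{j\le n}\nu_\Gamma^+(\partial_a^{(j)}z)\le4d^3D\qquad(a\in U).
\end{equation}

\begin{claim}\label{clm:n}
$n<dD$.
\end{claim}
\begin{proof}
Suppose not, and let $w=\partial_a^{(j)}z$ with $a\in U$ and $D<j\le dD$. Then $w$ maps to $0$ on at least $N/2>H(w)$ lines. So $P_w(X,Y,0)\equiv0$, that is, $w=0$. Let $\phi$ be the truncation of $\tau_a(z)$ to degree $D$. Then $Q(T+\xi,V,\phi)$ is divisible by $\xi^{dD+1}$ and has degree at most $dD$ in $\xi$, so it vanishes. By uniqueness in Hensel's lemma, $\tau_a(z)=\phi$.

Take two directions of $U$ as axes. It follows that $\tau(z)$ is a polynomial in $\xi_1,\xi_2$. So $Q(X+\xi_1,Y+\xi_2,Z)$ is reducible in $L[\xi_1,\xi_2,Z]$. This is impossible, because a polynomial that is irreducible over $\K$ stays irreducible over every extension field.
\end{proof}

The claim gives $N<24d^3D\Lambda\le96d^6D^2$, which is the bound on $N$ in part (i). It also gives $\Lambda\ge C_0/24$.

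\subsection{The growth is concentrated at infinity}
By Lemma~\ref{lem:affine}(i) and~\eqref{eq:key},
\[
n\sum_\Gamma s_{\Gamma,a}\deg_a\Gamma\le d^2D+4d^4D\le5d^4D\qquad(a\in U).
\]
Suppose $|U|\ge3$, and add these inequalities for three directions. For each $\Gamma$, two of the three have $s_{\Gamma,a}=s_\Gamma$, and the degrees of $\Gamma$ along these two add up to at least $\deg\Gamma$. Hence $n\sigma\le15d^4D$. If $p>d^2D$, then Lemma~\ref{lem:tame} gives the same bound from only two directions. In either case,
\begin{equation}\label{eq:sigma}
\sigma\le\frac{15d^4D}{n},\qquad\text{where}\qquad\frac{d^4D}n\le\frac{48\Lambda}{C_0d^4}.
\end{equation}
For large $C_0$ this forces $\lambda\ge\Lambda/2\ge4$, and so $p\le d$ by Lemma~\ref{lem:tame}. In particular $p>d^2D$ is impossible. This proves part (i) and the first assertion of part (ii).

\subsection{Finding the subfield}
We need an approximate form of Fermat's last theorem for function fields.

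\begin{lemma}\label{lem:fermat}
Let $\eta=1/(30d^3)$, let $S>0$ be rational, and let $\rho\ne0,1$ have degree at most $d$ over $\K(x)$. If $\rho/x^S$ and $(\rho-1)/(x-1)^S$ both have height at most $\eta S$, then $\rho=x^{S'}$ with $S'\in p^{\mathbb Z}$ and $|S'-S|\le\eta S$.
\end{lemma}
\begin{proof}
We have $|\hgt(\rho)-S|\le\eta S$, so $\rho$ is not constant. The hypotheses on heights and the conclusion are unchanged if $(\rho,S)$ is replaced by $(\rho^{p^i},p^iS)$ with $i\in\mathbb Z$. Raise $\rho$ to a power of $p$ until it is separable over $\K(x)$, and then take $p$th roots inside $\K(x,\rho)$ for as long as possible. So we may assume that $\rho$ is separable, of degree at most $d$, and that $\rho'=d\rho/dx\ne0$. We show that $\rho=x$.

The element $\gamma=\rho/x^{\lceil S\rceil}$ has height at most $\eta S+1$. If $F(x,\gamma)=0$ is its irreducible equation, then $\gamma'/\gamma=-F_x/(\gamma F_\gamma)$ has height at most $2d\hgt(\gamma)$. Hence $\hgt(\rho'/\rho)\le1+2d(\eta S+1)$. The same bound holds for $\rho'/(\rho-1)$. The quotient of these two functions is $(\rho-1)/\rho$, so
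\[
(1-\eta)S\le\hgt(\rho)\le2+4d(\eta S+1).
\]
This gives $S\le8d$.

Write $\hgt(\rho)=b/e$ in lowest terms, so that $e\le d$. Both $\rho^e/x^b$ and $(\rho-1)^e/(x-1)^b$ have height at most $2e\eta S<1/d$. They lie in $\K(x,\rho)$, whose nonconstant elements have height at least $1/d$, so they are constants. As $e$ and $b$ are coprime, there is $y\in\K(x,\rho)$ with $x=y^e$ and $\rho=cy^b$. Then
\[
(cy^b-1)^e=c'(y^e-1)^b
\]
for nonzero constants $c,c'$. Neither $e$ nor $b$ is divisible by $p$, because $x$ and $\rho$ have nonzero derivative. Counting distinct roots gives $e=b$. Hence $e=b=1$ and $c=1$.
\end{proof}

Now let $|U|\ge3$. Choose coordinates in which $U$ contains $(0,1)$, $(1,0)$ and $(1,1)$; this does not change $\lambda$. Take $u$, $J$ and $S$ from Lemma~\ref{lem:additive}, and let $w_a=\partial_a^{(J)}u$. By~\eqref{eq:key}, Lemma~\ref{lem:extrapolate} applies to $\nu_a$ with $M=4d^3D$ and $M'\le9d^4D$. Together with Lemma~\ref{lem:affine}(iii) and~\eqref{eq:Ha}, it gives, as $J\to\infty$,
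\[
H_a(w_a)\le dJ\Bigl(2\sigma+\frac{18d^4D}{n}\Bigr)+o(J)\qquad(a\in U).
\]
Recall~\eqref{eq:sigma}, $\Lambda\le2\lambda$ and $S=(\lambda+o(1))J$. If $C_0$ is large, we can fix $J$ so large that $|S/J-\lambda|\le\lambda/4$ and $H_a(w_a)\le\eta S/2$ for all $a\in U$.

Fix an extension $v$ of $\nu_\infty$ to $\overline K$ at which the maximum defining $S$ is attained. Its residue field is $\overline{\K(x)}$, where $x$ is the residue of $Y/X$. Let $\bar w_a$, $A$ and $B$ be the residues of $w_a$, $\partial^{(J,0)}u$ and $\partial^{(0,J)}u$, each divided by $X^S$. By Lemma~\ref{lem:additive}, $(A,B)\ne(0,0)$ and
\[
\bar w_{(0,1)}=B,\qquad\bar w_{(1,\mu)}=A+\mu^JB.
\]
Put $l_{(0,1)}=1$ and $l_{(1,\mu)}=x-\mu$.

\begin{claim}\label{clm:lead}
If $a\in U$ and $\bar w_a\ne0$, then $\hgt(\bar w_a/l_a^S)\le\eta S/2$.
\end{claim}
\begin{proof}
Take $V=X$ or $V=Y-\mu X$ as appropriate. Up to a root of unity, $\gamma=\bar w_a/l_a^S$ is the residue of $w_a/V^S$. Write $P_{w_a}=\sum_ie_iW^i$. Divide the equation $\sum_ie_iw_a^i=0$ by $V^{\max_i(\deg e_i+iS)}$ and take residues. For $e_i\ne0$, the residue of $e_i/V^{\deg e_i}$ is a nonzero polynomial of degree at most $H_a(w_a)$ in the residue of $T/V$, which generates $\K(x)$. So $\gamma$ satisfies a nontrivial equation of degree at most $H_a(w_a)$ in this generator. Hence $\hgt(\gamma)\le H_a(w_a)$.
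\end{proof}

Suppose some $\bar w_a$ with $a\in U$ is zero. For two other directions $a',a''\in U$, the residues $\bar w_{a'}$ and $\bar w_{a''}$ are then nonzero with constant ratio. The claim gives $S=\hgt((l_{a'}/l_{a''})^S)\le\eta S$, which is absurd. So none of them is zero, and $\rho=-A/B$ satisfies
\[
\hgt\Bigl(\frac{\rho-\mu^J}{(x-\mu)^S}\Bigr)\le\eta S\qquad\text{for all }(1,\mu)\in U.
\]
As $\rho$ is the residue of an element of $L$, it has degree at most $d$ over $\K(x)$. Lemma~\ref{lem:fermat} applies by the cases $\mu=0,1$, and gives $\rho=x^{S'}$.

For any $(1,\mu)\in U$ we now have $\rho-\mu^J=(x-\mu^{J/S'})^{S'}$. The height above would be at least $S$ unless $\mu^{J/S'}=\mu$. So $\mu^h=\mu$ for $h=S'/J$. This $h$ is a power of $p$ with $2\le\lambda/2\le h\le2\lambda\le8d^2D$. In our coordinates $U\subseteq\PP^1(\F_h)$, which completes the proof of Theorem~\ref{thm:PS}.\qed

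\begin{proof}[Proof of Corollary~\ref{cor:PS}]
Factor $Q$ over $\K$. In each direction, some irreducible factor involving $Z$ has the given roots on at least $(q-D)/d\ge C_0d^{10}D$ lines. Assign the direction to that factor. By Theorem~\ref{thm:PS}(ii), a factor of $Z$-degree at least two receives at most two directions. There are more than $d$ directions, so some factor of $Z$-degree one receives two. By Lemma~\ref{lem:PS}, it is a scalar multiple of some $Z-P$. On more than $D$ lines in each of these two directions, $P$ restricts to a polynomial over $\F$ of degree at most $k$. So $P$ equals its Galois conjugates and has degree at most $k$ along both directions.
\end{proof}

\section{The low-degree test}\label{sec:LDT}

We prove Theorem~\ref{thm:main} with $\gamma=\loc_U(f)-t/r-6\delta$, which suffices after rescaling $\delta$. Set
\[
d=\lceil300/\delta^2\rceil,\qquad D=dk,\qquad N=\lceil\delta q/d\rceil.
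\]
For large $C$ we have $N\ge C_0d^{10}D$.

For each of the $rq$ lines $\ell$, let $g_\ell$ be a polynomial of degree at most $k$ that is closest to $f|_\ell$. Say that $\ell$ \emph{accepts} $x\in\ell$ if $g_\ell(x)=f(x)$. Thus $\loc_U(f)$ is the fraction of incident pairs $(x,\ell)$ that are accepting. A point is \emph{heavy} if at least $1+\delta r$ lines accept it. A line is \emph{good} if it accepts at least $\delta q$ heavy points.

\subsection{Interpolation}
The next lemma is a variant of the interpolation step of~\cite{HKKSS26}. Allowing a few exceptional lines avoids a dependence on $\log q$.

\begin{lemma}\label{lem:interp}
There is a nonzero $Q\in\F[X,Y,Z]$ of $(1,1,k)$-degree at most $D$ that has the root $g_\ell$ on all but $\delta rq$ of the good lines $\ell$.
\end{lemma}
\begin{proof}
Sample each line independently with probability $\rho=8D/(\delta^2rq)\le1/r$. Let $\ell$ be good. A heavy point accepted by $\ell$ is also accepted by another sampled line with probability at least $1-e^{-\rho\delta r}\ge\rho\delta r/2$. These events are independent for distinct points of $\ell$, and the expected number that occur is at least $4D$. By Chebyshev's inequality, more than $D$ occur except with probability $1/D$. By Markov's inequality, there is a sample of at most $24D/\delta^2$ lines for which at most $3rq/D\le\delta rq$ good lines are exceptional.

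Requiring the root $g_\ell$ on a sampled line imposes $D+1$ linear conditions on $Q$. There are at least $D^3/(6k)>(D+1)\cdot24D/\delta^2$ monomials, so a nonzero $Q$ satisfies all the conditions. On a good line that is not exceptional, $Q(\ell(T),g_\ell(T))$ has degree at most $D$ and more than $D$ zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Assigning lines to factors:}
Let $Q_1,Q_2,\dots$ be the distinct irreducible factors of $Q$ over $\K$ that involve $Z$. There are at most $d$ of them. Whenever possible, assign a line $\ell$ to one $Q_i$ that has the root $g_\ell$ on it. The factors free of $Z$ vanish on at most $D\le\delta rq$ lines. Call a direction \emph{popular} for $Q_i$ if at least $N$ of its lines are assigned to $Q_i$, and cancel all assignments in unpopular directions. This affects at most $\delta rq$ lines. In total, at most $3\delta rq$ good lines are left unassigned.

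\paragraph{Major factors are polynomial roots:}
Call $Q_i$ \emph{major} if it has more than $t$ popular directions. By Theorem~\ref{thm:PS}, a major factor is a scalar multiple of some $Z-P_i$. Indeed, in case (a) we have $p>d^2D$ or $N>C_0d^6D^2$, and in case (b) we have $p>d$. In case (c), the popular directions would otherwise have all their cross-ratios in $\F_h\cap\F$. This is a proper subfield because $h\le8d^2D<q$, so they would lie on a subline.

The polynomial $P_i$ has degree at most $D$, and it restricts to $g_\ell$ on $N>D$ lines in each popular direction. So it has coefficients in $\F$ and degree at most $k$ along these directions. By Lemma~\ref{lem:degree}, $\deg P_i\le(1+1/t)k$.

\paragraph{Counting accepting pairs:}
Call $x$ \emph{ambiguous} if two different $Q_i$ vanish at $(x,f(x))$. Such points are zeros of $\prod_{i<j}\Res_Z(Q_i,Q_j)$, which is nonzero of degree at most $dD$. So they have density at most $\delta$. We discard the following accepting pairs $(x,\ell)$, counted as fractions of all incident pairs.
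\begin{itemize}[nosep]
\item Those with $x$ ambiguous: at most $\delta$.
\item Those with $x$ heavy and $\ell$ not good: at most $\delta$.
\item Those with $\ell$ good and unassigned: at most $3\delta$.
\end{itemize}
At a heavy point, all remaining accepting lines are assigned to the same factor. If this factor is not major, there are at most $t$ of them. A point that is not heavy has fewer than $1+\delta r$ accepting lines. Discarding the pairs at both kinds of points costs at most $t/r+\delta$.

For a major $Q_i$, let $A_i$ be the set of unambiguous points where $f=P_i$, and let $B_i$ be the set of lines assigned to $Q_i$. We have shown that
\[
\gamma\le\sum_i\Pr_{x\in\ell}[x\in A_i,\ \ell\in B_i].
\]
Let $\alpha_i$ and $\beta_i$ be the densities of these sets, and let $\alpha=\agr(f,\calP_{(1+1/t)k,2})\ge\alpha_i$. The sum is at most $d\alpha$. The $A_i$ are disjoint, and so are the $B_i$. By Lemma~\ref{lem:mix} and Cauchy--Schwarz, the sum is therefore also at most $\sum_i(\alpha_i\beta_i+\sqrt{\alpha_i\beta_i/r})\le\alpha+1/\sqrt r$. These are the two bounds in the theorem.\qed

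\section{The multivariate test}\label{sec:multi}

\subsection{From flats to the whole space}
The following lemma is due to Raz and Safra. We include its short proof.

\begin{lemma}[\cite{RaS97}]\label{lem:RS}
Suppose that any two nonadjacent vertices of an $n$-vertex graph have at most $\theta^2n$ common neighbors. Then one can delete at most $2\theta n^2$ edges to leave a disjoint union of cliques.
\end{lemma}
\begin{proof}
Repeat the following. If a vertex has degree between $1$ and $\theta n$, delete its edges. Otherwise, if a component $B$ is not a clique, pick a vertex in it with closed neighborhood $A\ne B$, and delete all edges between $A$ and $B\setminus A$. Deleted edges always join different components, so nonadjacent vertices of $B$ were nonadjacent originally. The second step therefore deletes at most $\theta^2n|B\setminus A|\le\theta|A||B\setminus A|$ edges. Each pair of vertices is separated only once, so each kind of step deletes at most $\theta n^2$ edges in total.
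\end{proof}

\begin{lemma}\label{lem:step}
Let $\eta\in(0,1)$, $\theta=\eta^2/100$ and $k/q+2/r\le\theta^2$. Let $W_1,\dots,W_r\subset\F^j$ have codimension $s\ge1$, and suppose that $\F^j$ maps onto the product of any three of the quotients $\F^j/W_i$. Put $k'=3k/2$, or $k'=(1+\eta)k$ if $s=1$. Then for every $f\colon\F^j\to\F$,
\[
\agr(f,\calP_{k',j})\ge\E_\Pi\bigl[\agr(f|_\Pi,\calP_{k,j-s})\bigr]-\eta,
\]
where $\Pi$ is a random coset of a random $W_i$.
\end{lemma}
\begin{proof}
Call these cosets \emph{flats}, and let $g_\Pi$ be a polynomial of degree at most $k$ closest to $f|_\Pi$. Join two flats if they are parallel, or if their polynomials agree on their intersection. If $\Pi$ and $\Pi'$ are not joined, their polynomials agree on at most a $k/q$ fraction of $\Pi\cap\Pi'$. Any third parallel class cuts $\Pi\cap\Pi'$ into equal parts. So at most a $k/q+2/r$ fraction of the flats are common neighbors. Apply Lemma~\ref{lem:RS}, and call a resulting clique \emph{large} if it has density at least $\theta$.

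\emph{A large clique comes from one polynomial.} Call a parallel class \emph{dense} if the clique contains more than a $2k/q$ fraction of it. At least $(\theta-2k/q)r\ge1/\theta$ classes are dense. Choose coordinates $(x_1,x_2,y)$, with $x_1,x_2\in\F^s$, in which two dense classes are given by fixing $x_1$ and by fixing $x_2$. Among the $c$ with $\{x_1=c\}$ in the clique there is an interpolating set $I$ for $\calP_{k,s}$. Let $(e_c)_{c\in I}$ be its Lagrange basis, and put
\[
G=\sum_{c\in I}e_c(x_1)\,g_{\{x_1=c\}}(x_2,y).
\]
Then $\deg G\le2k$. Interpolation in $x_1$ shows that $G|_\Pi=g_\Pi$ for the flats of the clique in the second class. These cover more than a $2k/q$ fraction of every flat outside that class, so $G|_\Pi=g_\Pi$ throughout the clique.

It follows that $G$ has degree at most $k$ along $W_i$ for every dense class $i$. Indeed, the coefficient of a monomial of higher degree is a polynomial of degree at most $2k$ on $\F^j/W_i$, and it vanishes on more than a $2k/q$ fraction of the points. In coordinates $(x_1,x_2,x_3,y)$ adapted to three dense classes, each variable is counted in at least two of the three degree bounds. So $\deg G\le3k/2$. If $s=1$, Lemma~\ref{lem:degree} gives $\deg G\le(1+\eta)k$.

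\emph{Small cliques contribute little.} Let $\eps_0$ be the probability, over $x\in\Pi$, that $\Pi$ is in no large clique and $g_\Pi(x)=f(x)$. By Cauchy--Schwarz, two independent flats through a random point both have this property with probability at least $\eps_0^2$. Such a pair is parallel, or was never joined and agrees at $x$, or is a deleted edge, or lies in one small clique. Hence $\eps_0^2\le1/r+k/q+4\theta+\theta\le6\theta$, and $\eps_0\le\eta/2$.

Let $\alpha=\agr(f,\calP_{k',j})$, and let $\beta_i$ be the densities of the large cliques. By Lemma~\ref{lem:mix}, they contribute at most $\sum_i(\alpha\beta_i+\sqrt{\beta_i/r})\le\alpha+1/\sqrt{\theta r}\le\alpha+\eta/2$ to the expectation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

\begin{lemma}\label{lem:greedy}
For $r\le q^{1/6}$, one can find in time $\poly(q)$ a set $A\subseteq\F$ of $r$ slopes with no four on a subline.
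\end{lemma}
\begin{proof}
Three points lie on exactly one subline for each proper subfield, and the sizes of these subfields add up to at most $2\sqrt q$. Choose slopes greedily. At most $(r-1)+2\binom r3\sqrt q<q$ values are excluded at each step.
\end{proof}

Choose dimensions $m=j_0>j_1>\dots>j_n=2$ with $s_i:=j_{i-1}-j_i\le j_{i-1}/3$. Put $\eta=\delta/(4(n+1))$ and $r=\lceil10^5/\eta^4\rceil$, and take $A$ from Lemma~\ref{lem:greedy}. Identify $\F^j$ with the space $\F[T]_{<j}$ of polynomials of degree less than $j$. Our multiset of $r^{n+1}$ directions is
\[
U=\Bigl\{(T-a_0)\prod_{i=1}^n(T-a_i)^{s_i}\ :\ a_0,\dots,a_n\in A\Bigr\}.
\]

We argue from dimension $j_n$ up to $j_0$. In dimension two the directions are the $T-a_0$, and no four of them lie on a subline. Theorem~\ref{thm:main}(c), with $t=\lceil3/\eta\rceil$ and error parameter $\eta/2$, gives degree $(1+\eta)k$ and loses at most $\eta$ in agreement.

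In dimension $j_{i-1}$, consider the subspaces $W_a=(T-a)^{s_i}\,\F[T]_{<j_i}$ for $a\in A$. Since $3s_i\le j_{i-1}$, the Chinese remainder theorem shows that they satisfy the hypothesis of Lemma~\ref{lem:step}. The test in this dimension picks a random coset of a random $W_a$ and runs the $j_i$-dimensional test on it. We apply the bound for dimension $j_i$ on every coset, and then Lemma~\ref{lem:step} with the current degree in place of $k$. This loses another $\eta$ and multiplies the degree by $3/2$, or by $1+\eta$ if $s_i=1$. The total loss is $(n+1)\eta\le\delta$.

For $U_1$, take $s_i=\lfloor j_{i-1}/3\rfloor$. Then $j_i-2\le\frac23(j_{i-1}-2)$, so $(3/2)^n\le3m/2$. Thus $n=O(\log m)$ and the degree is at most $(1+\eta)(3/2)^nk\le2mk$. For $U_2$, take all $s_i=1$. Then $n=m-2$ and the degree is at most $(1+\eta)^{n+1}k\le(1+\delta)k$. In both cases, $q\ge k(m/\delta)^C$ meets all the requirements on the field size.\qed

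\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
After a change of coordinates, the subline is $\PP^1(\F_h)$ with $q=h^n$ and $n\ge2$. Let $e=h^{\lfloor n/2\rfloor}$ and $e'=q/e\le q^{2/3}$. Write $B_e=XY^e-X^eY$, and set
\[
Q=Z^p-Z+B,\qquad B=\begin{cases}B_e&\text{if $n$ is even,}\\ B_e+B_{e'}&\text{if $n$ is odd.}\end{cases}
\]
The even case is the construction of~\cite{HKKSS26}.

On the line $(T,aT+b)$ with $a\in\F_h$ and $b\in\F$, the polynomial $B_e$ restricts to $b^eT-bT^e$, and likewise for $e'$. Put $y=b^eT$ and $y'=b^{e'}T$. Then $y^{e'}=bT^{e'}$ and $(y')^e=bT^e$. So $B$ restricts to $y-y^{e'}$ in the even case, and to $(y-y^{e'})+(y'-(y')^e)$ in the odd case. Now $y-y^{p^j}=g-g^p$ for $g=y+y^p+\dots+y^{p^{j-1}}$. Hence $Q$ has a root $g_\ell\in\F[T]$ of degree at most $e'/p\le k$ on this line. By the antisymmetry of $B$, the same holds on vertical lines.

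At a point $x$, the values $g_\ell(x)$ are among the at most $p$ roots of $Q(x,Z)$. Let $f(x)$ be the most frequent of them, over the directions of $U$ on the subline. Then $\loc_U(f)\ge\theta/p$. For $G\in\calP_{k',2}$, the polynomial $G^p-G+B$ is nonzero, because $p$ does not divide $\deg B=e'+1$. It has degree at most $pk'+1$ and vanishes wherever $f=G$.
\end{proof}

\paragraph{The number of directions in Theorem~\ref{thm:PS}.}
If $q$ is not prime, any three directions lie on a subline. So the construction above shows that three directions do not suffice when $p\le d$.

Two directions do not suffice even when $p>d$. Let $q=h^2$ be odd, and take the irreducible polynomial
\[
Q=Z^2-(X^h-Y)(X-Y^h),
\]
which has $d=2$ and $D=2\sqrt q$. For every $b\in\F$, it has the root $(X-b^h)^{(h+1)/2}$ on the line $Y=b$ and the root $(b^h-Y)^{(h+1)/2}$ on the line $X=b$.

\paragraph{The number of directions in Theorem~\ref{thm:multi}.}
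Let $k'=\lfloor(1+\delta)k\rfloor+1$. The forms of degree $k'$ in $m$ variables make up a space of dimension $\binom{k'+m-1}{m-1}$. Having degree at most $k$ along a given direction imposes $\binom{k'-k+m-2}{m-1}$ linear conditions. So if $|U|<(1+1/\delta)^{m-1}$ and $k$ is large, some nonzero form of degree $k'$ has local agreement $1$. Its agreement with $\calP_{(1+\delta)k,m}$ is at most $k'/q$. Hence the guarantee of $U_2$ requires exponentially many directions.

\begin{thebibliography}{HKKSS26}\small

\bibitem[AS03]{AS03} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica} 23 (2003).

\bibitem[BSVW03]{BSVW03} E.~Ben-Sasson, M.~Sudan, S.~Vadhan and A.~Wigderson. Randomness-efficient low degree tests and short PCPs via epsilon-biased sets. \emph{STOC} 2003.

\bibitem[Bom83]{Bom83} E.~Bombieri. On Weil's ``th\'eor\`eme de d\'ecomposition''. \emph{Amer. J. Math.} 105 (1983).

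\bibitem[DKTZ26]{DKTZ26} Q.~Dao, S.~D. Kominers, J.~Thaler and K.~Z. Zheng. Cube-root soundness is optimal for the line--versus--point test. ECCC TR26-147, 2026. Earlier version by the last three authors: Improved soundness for the line--versus--point test.

\bibitem[DR79]{DR79} B.~Dwork and P.~Robba. On natural radii of $p$-adic convergence. \emph{Trans. Amer. Math. Soc.} 256 (1979).

\bibitem[HKKSS26]{HKKSS26} P.~Harsha, S.~Kopparty, M.~Kumar, R.~Saptharishi and M.~Sudan. On derandomizing the line-point low-degree test. arXiv:2611.09183, 2026.

\bibitem[HKSS24]{HKSS24} P.~Harsha, M.~Kumar, R.~Saptharishi and M.~Sudan. An improved line-point low-degree test. \emph{FOCS} 2024. arXiv:2311.12752.

\bibitem[Mas84]{Mas84} R.~C. Mason. \emph{Diophantine Equations over Function Fields}. Cambridge University Press, 1984.

\bibitem[MR08]{MR08} D.~Moshkovitz and R.~Raz. Sub-constant error low degree test of almost-linear size. \emph{SIAM J. Comput.} 38 (2008).

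\bibitem[PS94]{PS94} A.~Polishchuk and D.~A. Spielman. Nearly-linear size holographic proofs. \emph{STOC} 1994.

\bibitem[RS97]{RaS97} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. \emph{STOC} 1997.

\bibitem[RS96]{RuS96} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. \emph{SIAM J. Comput.} 25 (1996).

\bibitem[Sai17]{Sai17} T.~Saito. Wild ramification and the cotangent bundle. \emph{J. Algebraic Geom.} 26 (2017).

\bibitem[Sto81]{Sto81} W.~W. Stothers. Polynomial identities and Hauptmoduln. \emph{Quart. J. Math.} 32 (1981).

\end{thebibliography}
\end{document}
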